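\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\db}{\bar\partial}
\newcommand{\CH}{\mathbb{C}H}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\title{K\"ahlerian Twistor Operators and the Bottom of the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the bottom $\lambda_0$ of the spectrum of the Laplacian on the universal cover of a compact K\"ahler manifold of complex dimension $m$ whose scalar curvature is at least $-4m(m+1)$, the value for complex hyperbolic space. For surfaces with $\pi_2=0$ we prove the sharp bound $\lambda_0\le 4$ and show that only complex hyperbolic metrics attain it. For K\"ahler hyperbolic manifolds of any dimension we prove a sharp lower bound for the norm of a primitive of the K\"ahler form, with the same limiting manifolds. If moreover $\pi_2=0$, K\"ahlerian twistor operators give $\lambda_0\le m^2+1$, which exceeds the complex hyperbolic value by $1$.

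\vspace{0.1cm}

keywords: scalar curvature, bottom of the spectrum, K\"ahlerian twistor operator, K\"ahler hyperbolic manifold.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper asks how far the scalar curvature of a compact K\"ahler manifold controls the spectrum of its universal cover, and which manifolds are extremal.

Let $(M,g)$ be a compact Riemannian manifold with universal cover $X$. The {\it bottom of the spectrum} of $X$ is
\[\lambda_0=\inf\Big\{\int_X|dv|^2\ :\ v\in C_c^\infty(X),\ \int_Xv^2=1\Big\}.\]
In 1975, S.-Y.~Cheng \cite{cheng} bounded $\lambda_0$ from above in terms of a lower bound for the Ricci curvature. Under index-theoretic hypotheses, the Ricci curvature may be replaced by the scalar curvature $S$. After the first estimate of K.~Ono \cite{ono}, H.~Davaux \cite{davaux} obtained in real dimension $n$ the inequality
\begin{equation}\label{riem}
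\lambda_0\le\frac{n-1}{4n}\,\max_M(-S).\tag{0.1}
\end{equation}
It has since been extended, and its limiting case studied, by O.~Munteanu and J.~Wang \cite{mw} in dimension three and by J.~Wang and B.~Zhu \cite{wz} in general. Related rigidity results are due to F.~Bei and S.~Cecchini \cite{bc}.

The model for \eqref{riem} is real hyperbolic space. The natural model in K\"ahler geometry is the complex hyperbolic space $\CH^m$ of holomorphic sectional curvature $-4$, for which
\[\mathrm{Ric}=-2(m+1)g,\qquad S=-4m(m+1),\qquad \lambda_0=m^2.\]
In 2005, P.~Li and J.~Wang \cite{lw} proved $\lambda_0\le m^2$ under the corresponding bound on the bisectional curvature. O.~Munteanu \cite{mu1}, \cite{mu2} showed that $\mathrm{Ric}\ge-2(m+1)g$ suffices, and that equality then characterizes $\CH^m$. If one only assumes $S\ge-4m(m+1)$, then \eqref{riem} gives
\[\lambda_0\le m^2+\frac{m-1}{2}.\]
This leaves the following problem, which to our knowledge was open for every $m\ge2$. {\it Does $S\ge-4m(m+1)$ imply $\lambda_0\le m^2$ on a compact K\"ahler manifold with $\pi_2(M)=0$, with equality only for quotients of $\CH^m$?} A topological assumption is needed, since a product with a small $\mathbb{C}P^1$ has positive scalar curvature and may have $\lambda_0>0$.

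We solve the problem for surfaces. Only the mean value $\bar S$ of the scalar curvature is needed (see Theorem~\ref{surf}).

\begin{Main}\label{A}
Let $(M,g,J)$ be a compact K\"ahler surface with $\pi_2(M)=0$. Then $\lambda_0\le-\bar S/6$. If $\bar S\ne0$, equality holds if and only if $g$ has constant negative holomorphic sectional curvature. In particular, $S\ge-24$ implies $\lambda_0\le4$, with equality exactly when $X=\CH^2$.
\end{Main}

In higher dimensions we consider the {\it K\"ahler hyperbolic} manifolds of M.~Gromov \cite{gromov}. These are the manifolds for which the lift of the K\"ahler form $\Omega$ to $X$ has a bounded primitive, that is, for which
\[L=\inf\big\{\textstyle\sup_X|\eta|\ :\ \eta\in\Omega^1(X),\ d\eta=\Omega\big\}\]
is finite. This holds for every K\"ahler metric if $\pi_2(M)=0$ and $\pi_1(M)$ is word-hyperbolic. One always has $\lambda_0\ge m^2/4L^2$, and $L=\frac12$ on $\CH^m$. We prove the following two results (see Theorems~\ref{middle}, \ref{hyp} and~\ref{limit}).

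\begin{Main}\label{B}
Let $(M^{2m},g,J)$, $m\ge2$, be compact and K\"ahler hyperbolic, with $\pi_2(M)=0$ and $S\ge-4m(m+1)$. Then
\[\lambda_0\le m^2+\frac{m}{m+2}\quad\text{if $m$ is even,}\qquad\qquad \lambda_0\le m^2+1\quad\text{if $m$ is odd.}\]
\end{Main}

\begin{Main}\label{C}
Let $(M^{2m},g,J)$, $m\ge2$, be compact and K\"ahler hyperbolic. Then
\[-\bar S\ \ge\ 4\lambda_0+\frac{m}{L^2}\ \ge\ \frac{m(m+1)}{L^2}.\]
In particular, $S\ge-4m(m+1)$ implies $L\ge\frac12$, with equality exactly when $X=\CH^m$.
\end{Main}

Theorems~\ref{A} and~\ref{C} are sharp. Theorem~\ref{B} improves \eqref{riem} for $m\ge4$, replacing an excess which grows linearly in $m$ by one which is at most $1$. It does not reach the value $m^2$. For $m\ge3$ we obtain that value for all K\"ahler metrics on ball quotients (Proposition~\ref{ball}), but the general problem remains open in these dimensions.

Our method is taken from the study of the Dirac operator on K\"ahler manifolds of {\it positive} scalar curvature. There, K.-D.~Kirchberg \cite{kirch} improved the Riemannian eigenvalue estimate. M.~Pilca \cite{pilca}, building on work of Kirchberg, P.~Gauduchon, O.~Hijazi and A.~Moroianu, treats each summand $\Sigma_r$ of the spinor bundle separately by means of its {\it K\"ahlerian twistor operator}, and recovers the Ricci tensor of a limiting manifold from the integrability conditions of a first order equation. We apply this scheme on the noncompact manifold $X$. The difficulty is that index theory produces harmonic spinors of unknown type $r$, whereas the twistor estimate is strong only for particular types. The new point is that, for a suitable fractional power of the canonical bundle, the estimate on a given $\Sigma_r$ is unchanged when one twists by any real multiple of $\Omega$. We show that a spectral gap on this one summand cannot persist for all twists.

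The twisting itself is Gromov's device \cite{gromov}. That twistor operators give refined Kato inequalities is a general principle of D.~Calderbank, P.~Gauduchon and M.~Herzlich \cite{cgh}. The existence statement behind Theorem~\ref{C} is a variant of the estimates of H.~Donnelly and C.~Fefferman \cite{df} and of B.~Berndtsson and Ph.~Charpentier \cite{bch}. For K\"ahler-Einstein metrics, the last assertion of Theorem~\ref{C} already follows from \cite{mu1}, \cite{mu2}; see also \cite{cls}.

We proceed as follows. In \S\,\ref{prelim} we fix the notation, derive a Weitzenb\"ock formula and recall the $L^2$-index theorem. In \S\,\ref{twist} we introduce the twistor operators and estimate $\lambda_0$ on each type of spinor. Surfaces are treated in \S\,\ref{surfaces}. In \S\,\ref{khyp} we turn to K\"ahler hyperbolic manifolds and finish with the description of the limiting case.

\section{Preliminaries: Spin$^c$ Geometry on K\"ahler Manifolds}\label{prelim}

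\subsection{The Spinor Bundle of a Line Bundle}

Throughout, $(M,g,J)$ is a compact connected K\"ahler manifold of complex dimension $m\ge2$, with K\"ahler form $\Omega=g(J\cdot,\cdot)$, Ricci form $\rho$ and canonical bundle $K$. Objects on $M$ and their lifts to $X$ have the same name. We denote by $\{Z_j\}$ a local unitary frame of type $(1,0)$ with dual frame $\{\theta^j\}$, and write $\nabla_j=\nabla_{Z_j}$, $\nabla_{\bar j}=\nabla_{\bar Z_j}$. For a real $(1,1)$-form $F=i\sum F_{j\bar k}\theta^j\wedge\bar\theta^k$ we put $\Lambda F=\sum F_{j\bar j}$. Thus $\Lambda\Omega=m$ and $\Lambda\rho=S/2$, and the nonnegative Laplacian on functions is $\Delta=-2\Lambda i\partial\db$.

Let $E$ be a Hermitian holomorphic line bundle on $X$. Its {\it curvature form} is $F=iR^E$; for instance $K$ has curvature form $-\rho$. We always assume that $F$ is lifted from $M$. The spinor bundle of the spin$^c$ structure defined by $E$ splits into parallel subbundles
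\[\Sigma=\bigoplus_{r=0}^m\Sigma_r,\qquad \Sigma_r=\Lambda^{0,r}X\otimes E.\]
Let $\varepsilon_j=\bar\theta^j\wedge\cdot$ and let $\iota_j$ be its adjoint. Then
\[\db=\sum\varepsilon_j\nabla_{\bar j},\qquad \db^*=-\sum\iota_j\nabla_j,\]
and the Dirac operator is $D=\sqrt2(\db+\db^*)$. We denote by $\Box_r$ the restriction of $\frac12D^2=\db\db^*+\db^*\db$ to $\Sigma_r$.

Let $\nabla'$ and $\nabla''$ be the $(1,0)$- and $(0,1)$-parts of $\nabla$, and set $\widehat F=\sum F_{j\bar k}\varepsilon_k\iota_j$, so that $\widehat\Omega=r$ on $\Sigma_r$. The two Bochner--Kodaira formulas are
\begin{align}
\Box_r&=\nabla''^*\nabla''+\widehat F+\widehat\rho,\label{bk1}\\
\Box_r&=\nabla'^*\nabla'+\widehat F-\Lambda F.\label{bk2}
\end{align}

\begin{Lemma}\label{weitz}
If $F=t\Omega-s\rho$ with $s,t\in\R$, then
\begin{equation}\label{wb}
\Box_r=s\,\nabla''^*\nabla''+(1-s)\,\nabla'^*\nabla'+\frac{s(1-s)}{2}\,S+t\big(r-(1-s)m\big).
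\end{equation}
\end{Lemma}

\begin{proof}
The curvature terms in \eqref{bk1} and \eqref{bk2} are $tr+(1-s)\widehat\rho$ and $t(r-m)-s\widehat\rho+sS/2$. Multiply the first formula by $s$, the second by $1-s$, and add.
\end{proof}

For $s=\frac12$, $t=0$ this is the Schr\"odinger--Lichnerowicz formula. Spin$^c$ structures given by other powers of $K$ are studied on K\"ahler-Einstein manifolds in \cite{np}, and a CR analogue is found in \cite{leitner}.

If $\pi_2(M)=0$, then $H^2(X,\R)=0$. Every closed real $(1,1)$-form $F$ on $M$ then lifts to an exact form $d\beta$, and is the curvature form of the trivial bundle on $X$ with connection $d-i\beta$.

\subsection{The Dirac Operator on the Universal Cover}

Since $X$ is complete, the operators $\Box_r$ are essentially self-adjoint on compactly supported sections, and the $L^2$ Hodge decomposition holds. The curvature terms are bounded, so the integrated forms of \eqref{bk1}--\eqref{wb} hold on the domain of $\Box_r$.

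As $X$ is simply connected, every deck transformation lifts to a unitary automorphism of $E$ preserving the connection, unique up to a constant. This gives a projective action of $\Gamma=\pi_1(M)$. Fix a relatively compact fundamental domain $\mathcal F$. On the operators commuting with this action there is a faithful trace $\tau$, given for an operator with continuous kernel by
\[\tau(A)=\int_{\mathcal F}\operatorname{tr}A(x,x).\]
Let $h^r(E)$ be the trace of the projection onto the $L^2$-kernel of $\Box_r$. We use Gromov's twisted version of Atiyah's $L^2$-index theorem (\cite[\S2]{gromov}, see also \cite{mathai}).

\begin{Theorem}\label{index}
$\displaystyle\sum_{r=0}^m(-1)^rh^r(E)=\int_Me^{[F]/2\pi}\,\mathrm{Td}(M)$.
\end{Theorem}

\begin{Lemma}\label{large}
Let $E_t$ have curvature form $F_0+t\Omega$. For $t\gg0$ we have $h^0(E_t)>0$ and $h^r(E_t)=0$ for $r>0$. For $t\ll0$ we have $h^r(E_t)=0$ for $r<m$.
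\end{Lemma}

\begin{proof}
By \eqref{bk1} and \eqref{bk2}, $\Box_r\ge tr-C$ and $\Box_r\ge-t(m-r)-C$, with $C$ independent of $t$. This gives the vanishing statements. The index is a polynomial of degree $m$ in $t$ with positive leading coefficient, so $h^0(E_t)>0$ for large $t$.
\end{proof}

For the limiting case of Theorem~\ref{C} we need Munteanu's theorem \cite{mu1}, \cite{mu2}.

\begin{Theorem}\label{munt}
If $M$ is a compact K\"ahler manifold with $\mathrm{Ric}\ge-2(m+1)g$, then $\lambda_0\le m^2$. If equality holds, then $X$ is isometric to $\CH^m$.
\end{Theorem}

\section{K\"ahlerian Twistor Operators}\label{twist}

\subsection{Twistor Operators and the Kato Inequality}

Consider the two halves of the Clifford contraction,
\[c''(\varphi_1,\dots,\varphi_m)=\sum\varepsilon_j\varphi_j,\qquad c'(\varphi_1,\dots,\varphi_m)=\sum\iota_j\varphi_j,\]
defined on $\Lambda^{0,1}\otimes\Sigma_r$ and $\Lambda^{1,0}\otimes\Sigma_r$ respectively. They satisfy
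\begin{equation}\label{cc}
c''c''^*=r+1,\qquad c'c'^*=m-r+1.
\end{equation}

\begin{Definition}[cf.~\cite{pilca}]
The {\it K\"ahlerian twistor operator of type $r$} is the pair $(T',T'')$, where $T'\psi$ and $T''\psi$ are the orthogonal projections of $\nabla'\psi$ and $\nabla''\psi$ onto $\ker c'$ and $\ker c''$. Explicitly,
\begin{equation}\label{tw}
T'_j\psi=\nabla_j\psi+\frac{1}{m-r+1}\,\varepsilon_j\db^*\psi,\qquad
T''_j\psi=\nabla_{\bar j}\psi-\frac{1}{r+1}\,\iota_j\db\psi.
\end{equation}
\end{Definition}

\begin{Lemma}\label{kato}
Let $0<r<m$, $0<s<1$ and
\[\vartheta=\min\Big\{\frac{1-s}{r+1},\ \frac{s}{m-r+1}\Big\}.\]
Every $\psi\in\Gamma(\Sigma_r)$ satisfies, almost everywhere,
\[\sqrt2\,\big|d|\psi|\big|\le\Big(\frac{1-\vartheta}{s(1-s)}\Big)^{1/2}\Big(s|T''\psi|^2+(1-s)|T'\psi|^2\Big)^{1/2}+|\db\psi|+|\db^*\psi|.\]
\end{Lemma}

\begin{proof}
We may work at a point where $\psi\ne0$. Choose the frame so that $Z_1|\psi|=\big|d|\psi|\big|/\sqrt2$. Differentiating $|\psi|^2$ along $Z_1$ and using \eqref{tw}, we get
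\[\sqrt2\,|\psi|\,\big|d|\psi|\big|\le|\langle T'_1\psi,\psi\rangle|+|\langle T''_1\psi,\psi\rangle|+\big(|\db\psi|+|\db^*\psi|\big)|\psi|.\]
Write $|\varepsilon_1\psi|^2=x|\psi|^2$, so that $|\iota_1\psi|^2=(1-x)|\psi|^2$. By \eqref{cc}, the projections of $(\psi,0,\dots,0)$ onto $\ker c''$ and $\ker c'$ have norms $a|\psi|$ and $b|\psi|$, where
\[a^2=1-\frac{x}{r+1},\qquad b^2=1-\frac{1-x}{m-r+1}.\]
Hence $|\langle T''_1\psi,\psi\rangle|\le a|T''\psi||\psi|$ and $|\langle T'_1\psi,\psi\rangle|\le b|T'\psi||\psi|$. The claim follows from the Cauchy--Schwarz inequality, because
\[s(1-s)\Big(\frac{a^2}{s}+\frac{b^2}{1-s}\Big)=1-x\,\frac{1-s}{r+1}-(1-x)\,\frac{s}{m-r+1}\le1-\vartheta.\qedhere\]
\end{proof}

For $s=1-r/m$ the parameter $t$ disappears from \eqref{wb}. This gives an estimate which is uniform in the twist.

\begin{Proposition}\label{gap}
Let $1\le r\le m/2$, $s=1-r/m$ and $\vartheta=\dfrac{r}{m(r+1)}$. Suppose that
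\[4\lambda_0>(1-\vartheta)\max_M(-S).\]
Then there is $c>0$ such that $\Box_r\ge c$ for every $t\in\R$ and every line bundle with curvature form $t\Omega-s\rho$.
\end{Proposition}

\begin{proof}
Since $r\le m-r$, the number $\vartheta$ is the one of Lemma~\ref{kato}. Let $\psi$ be compactly supported, with $\|\psi\|=1$. By \eqref{wb},
\[s\|T''\psi\|^2+(1-s)\|T'\psi\|^2\le\langle\Box_r\psi,\psi\rangle+\frac{s(1-s)}2\max_M(-S).\]
Moreover $\|\db\psi\|^2+\|\db^*\psi\|^2=\langle\Box_r\psi,\psi\rangle$. We square and integrate the inequality of Lemma~\ref{kato}. For every $\delta>0$ this gives
\[2\lambda_0\le2\big\|d|\psi|\big\|^2\le(1+\delta)\,\frac{1-\vartheta}{2}\max_M(-S)+C\,\langle\Box_r\psi,\psi\rangle,\]
where $C$ depends only on $m$, $r$ and $\delta$. It remains to take $\delta$ small.
\end{proof}

\subsection{Spinors of Extremal Type}

On $\Sigma_0$ and $\Sigma_m$ one half of the covariant derivative of a harmonic spinor vanishes. The resulting estimate only depends on the cohomology class of $F$. A bar denotes the mean value over $M$.

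\begin{Proposition}\label{extr}
If $h^0(E)>0$, then $2\lambda_0\le\overline{\Lambda F}$. If $h^m(E)>0$, then $2\lambda_0\le-\bar S/2-\overline{\Lambda F}$.
\end{Proposition}

\begin{proof}
Let $\sigma\ne0$ be a holomorphic $L^2$-section of $E$. Choose $u\in C^\infty(M)$ such that $\Lambda(F+i\partial\db u)$ is the constant $\overline{\Lambda F}$, and multiply the metric of $E$ by $e^{-u}$. The section $\sigma$ is still holomorphic and square integrable, and \eqref{bk2} gives
\[\|\nabla'\sigma\|^2=\overline{\Lambda F}\,\|\sigma\|^2.\]
Since $\nabla''\sigma=0$, we have $2\big|d|\sigma|\big|^2=|\nabla'\sigma|^2$ almost everywhere. The first claim follows.

On $\Sigma_m$ we have $\widehat F=\Lambda F$. By \eqref{bk2}, a harmonic $L^2$-section $\psi$ of $\Sigma_m$ satisfies $\nabla'\psi=0$. Thus $\bar\psi$ is a holomorphic $L^2$-section of $K\otimes E^*$, whose curvature form is $-\rho-F$, and we apply the first claim.
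\end{proof}

\section{K\"ahler Surfaces}\label{surfaces}

\subsection{Ball Quotients}

The limiting case of Theorem~\ref{A} will be reduced to the following statement, which holds in all dimensions. Its proof is an averaging argument of a kind familiar from entropy comparison.

\begin{Proposition}\label{ball}
Let $(M,J)$ be a compact quotient of $\CH^m$, with complex hyperbolic metric $g_0$. Every K\"ahler metric $g$ on $(M,J)$ satisfies
\[\lambda_0\le-\frac{m}{4(m+1)}\,\bar S,\]
with equality if and only if $g$ is a constant multiple of $g_0$.
\end{Proposition}

\begin{proof}
Let $\Omega_0$ be the K\"ahler form of $g_0$ and put $q=\Lambda\Omega_0$, the trace being taken with respect to $g$. Since $\rho$ is cohomologous to $-2(m+1)\Omega_0$, we have $\bar S=-4(m+1)\bar q$. So we must show $\lambda_0\le m\bar q$. Multiples of $g_0$ give equality.

For $p\in X$ let $f_p=\log\cosh d_0(p,\cdot)$, where $d_0$ is the distance of $g_0$. Then $i\partial\db f_p=\Omega_0$ and $|df_p|_{g_0}=\tanh d_0(p,\cdot)$. Moreover $df_p$ and its covariant derivative are bounded, uniformly in $p$. For $a>m$ the function $v_p=e^{-af_p}$ is square integrable, and
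\begin{equation}\label{lapv}
\Delta_gv_p=\big(2aq-a^2|df_p|_g^2\big)v_p.
\end{equation}
The integral $N_a=\int_Xv_p^2\,dV_0$ is independent of $p$ and tends to $\infty$ as $a\searrow m$.

Let $\phi$ be a continuous function on $T^*M$. By $\Gamma$-invariance we may exchange the two domains of integration:
\[\int_{\mathcal F}\int_X\phi\big(df_p(x)\big)v_p(x)^2\,dV_g(x)\,dV_0(p)=\int_{\mathcal F}\int_X\phi\big(df_p(x)\big)v_p(x)^2\,dV_0(p)\,dV_g(x).\]
For fixed $x$, the direction of $df_p(x)$ is uniformly distributed under the probability measure $N_a^{-1}v_p(x)^2dV_0(p)$. Its $g_0$-length tends to $1$ in probability as $a\searrow m$. Therefore
\begin{equation}\label{aver}
\lim_{a\searrow m}\frac1{N_a\mathrm{Vol}(M,g)}\int_{\mathcal F}\int_X\phi(df_p)v_p^2\,dV_g\,dV_0(p)=\mathbb E(\phi),
\end{equation}
where $\mathbb E$ is the mean over the $g_0$-unit covectors $\xi$, formed with $dV_g$ on the base and the round measure on the fibers.

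The mean of $|\xi|_g^2$ over a fiber is $q/m$. Put $A=\Delta_g-\lambda_0\ge0$ and
\[\phi(\xi)=2mq-m^2|\xi|_g^2-\lambda_0.\]
By \eqref{lapv} and \eqref{aver}, the normalized integral over $p$ of $\langle Av_p,v_p\rangle$ tends to $\mathbb E(\phi)=m\bar q-\lambda_0$. This proves the inequality.

Suppose that $\mathbb E(\phi)=0$. By \eqref{lapv} we have $|d(Av_p)|\le Cv_p$, uniformly in $p$ and in $a\le m+1$. The Cauchy--Schwarz inequality for the nonnegative quadratic form of $A$ gives
\[\|Av_p\|^2\le\langle Av_p,v_p\rangle^{1/2}\,\|d(Av_p)\|\le C\,\langle Av_p,v_p\rangle^{1/2}\|v_p\|.\]
Integrating over $p$ and applying \eqref{aver} again, we get $\mathbb E(\phi^2)=0$. Hence $|\xi|_g$ is constant on every $g_0$-unit sphere, so $g$ is conformal to $g_0$. Both metrics are K\"ahler and $m\ge2$, so the conformal factor is constant.
\end{proof}

\subsection{The Sharp Estimate}

On a surface, the even part of the spinor bundle is $\Sigma_0\oplus\Sigma_2$. Thus a positive index always produces a spinor of extremal type.

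\begin{Theorem}\label{surf}
Let $(M,g,J)$ be a compact K\"ahler surface with $\pi_2(M)=0$. Then $\lambda_0\le-\bar S/6$. If $\bar S\neq0$, equality holds if and only if $g$ has constant negative holomorphic sectional curvature.
\end{Theorem}

\begin{proof}
A rational curve has positive area, so it would give a nonzero element of $\pi_2(M)$. Thus $M$ contains none. By the Enriques--Kodaira classification, $M$ is minimal and of nonnegative Kodaira dimension. Put $k=[-\rho]/2\pi$ and $w=[\Omega]/2\pi$. Then $k^2\ge0$ and $k\cdot w\ge0$, so $\bar S\le0$. The inequality $k^2\le3c_2$ of Bogomolov, Miyaoka and Yau holds for all such surfaces \cite{bhpv}. In terms of the signature $\sgn(M)=(k^2-2c_2)/3$, it reads
\begin{equation}\label{bmy}
k^2\ge9\sgn(M).
\end{equation}

Let $E$ have curvature form $F=t\Omega-s\rho$, with $s\ge\frac12$ and $t\ge0$. Theorem~\ref{index} gives
\begin{equation}\label{chi}
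h^0(E)-h^1(E)+h^2(E)=\chi(s,t):=\frac12\Big(\big(s-\tfrac12\big)k+tw\Big)^2-\frac{\sgn(M)}8.
\end{equation}
We have $\overline{\Lambda F}=2t-s\bar S/2\ge-\bar S/2-\overline{\Lambda F}$. By Proposition~\ref{extr},
\begin{equation}\label{crit}
\chi(s,t)>0\quad\Longrightarrow\quad\lambda_0\le t-\frac s4\,\bar S.
\end{equation}
By \eqref{bmy}, for every $t>0$,
\[\chi\big(\tfrac23,t\big)=\frac{k^2-9\sgn(M)}{72}+\frac t6\,k\cdot w+\frac{t^2}2\,w^2>0.\]
Letting $t\to0$ in \eqref{crit} proves the inequality.

Suppose now that $\bar S<0$. There are three cases.

\textbf{I.} If $k^2>9\sgn(M)$, then $\chi(s,0)>0$ for some $s\in[\frac12,\frac23)$. By \eqref{crit}, the inequality is strict.

\textbf{II.} If $k^2=9\sgn(M)=0$, then $\chi(\frac12,t)>0$ for all $t>0$. Hence $\lambda_0\le-\bar S/8$, and the inequality is again strict.

\textbf{III.} If $k^2=9\sgn(M)>0$, then $M$ is of general type and $K$ is ample, since there are no rational curves. As $k^2=3c_2$, Yau's theorem \cite{yau} shows that $(M,J)$ is a ball quotient. By Proposition~\ref{ball}, equality holds exactly for the multiples of the complex hyperbolic metric.
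\end{proof}

\begin{Remark}
For a surface of general type with $\pi_2(M)=0$, \eqref{chi} and \eqref{crit} give the finer estimate
\[\lambda_0\le-\frac{\bar S}{8}\bigg(1+\sqrt{\frac{\max\{\sgn(M),0\}}{k^2}}\,\bigg).\]
It is attained both by ball quotients and by products of two hyperbolic curves.
\end{Remark}

\section{K\"ahler Hyperbolic Manifolds}\label{khyp}

From now on $\Omega=d\eta$ on $X$, with $\eta$ smooth and bounded. Given a line bundle $E$ with connection $\nabla$, we denote by $E_t$ the same bundle with the connection $\nabla-it\eta$. Its curvature form is $F+t\Omega$, and its Dolbeault operator is $\db_t=\db-it\,\eta^{0,1}\wedge\cdot$.

\subsection{Spinors of Middle Type}

As $t$ goes from $+\infty$ to $-\infty$, the harmonic spinors move from $\Sigma_0$ to $\Sigma_m$, by Lemma~\ref{large}. We show that they cannot skip a summand.

\begin{Proposition}\label{flow}
Let $0<r<m$. There is a $t\in\R$ such that $0$ lies in the spectrum of the operator $\Box_r$ of $E_t$.
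\end{Proposition}

\begin{proof}
Suppose that $\Box_r(t)$ is invertible for every $t$. The heat operator of $X$ commutes with $d$ and fixes the parallel form $\Omega$. Replacing $\eta$ by its image under this operator, we may assume that all covariant derivatives of $\eta$ are bounded. This changes $E_t$ only by a gauge transformation, since $X$ is simply connected. Consider the partial index
\[I(t)=\sum_{j<r}(-1)^jh^j(E_t).\]
By Lemma~\ref{large}, $I(t)>0$ for $t\gg0$ and $I(t)=0$ for $t\ll0$. We obtain a contradiction by proving that $I$ is real analytic.

Let $G_j=(1+\Box_j(t))^{-N}$, where $N$ is a large integer. Let $P_j$ and $Q_j$ be the projections of $L^2(\Sigma_j)$ onto the closures of the images of $\db_t$ and $\db_t^*$. The partial isometry in the polar decomposition of $\db_t$ commutes with the projective action of $\Gamma$ and intertwines $G_jQ_j$ with $G_{j+1}P_{j+1}$. Hence $\tau(G_jQ_j)=\tau(G_{j+1}P_{j+1})$. We also have
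\[\tau(G_j)=h^j(E_t)+\tau(G_jP_j)+\tau(G_jQ_j),\qquad P_0=0,\qquad P_r=\db_t\db_t^*\,\Box_r(t)^{-1}.\]
Taking the alternating sum, we get
\begin{equation}\label{partial}
I(t)=\sum_{j<r}(-1)^j\tau(G_j)+(-1)^r\,\tau\big(G_r\,\db_t\db_t^*\,\Box_r(t)^{-1}\big).
\end{equation}

Let $H^k$, $k\in\mathbb Z$, be the Sobolev spaces defined by the connection at $t=0$. The operators $\Box_j(t)$ and $\db_t\db_t^*$ are polynomials in $t$ whose coefficients are bounded operators $H^{k+2}\to H^k$. By elliptic regularity in bounded geometry, $1+\Box_j(t)$ and $\Box_r(t)$ are isomorphisms $H^{k+2}\to H^k$ for all $k$. So their inverses are real analytic in $t$. Thus every operator in \eqref{partial} is a real analytic function of $t$ with values in $\mathcal L(H^{-N},H^N)$.

For $N>m$, the Sobolev embedding shows that an element $A$ of this space has a continuous kernel, bounded by $C\|A\|$. Hence $A\mapsto\int_{\mathcal F}\operatorname{tr}A(x,x)$ is a bounded linear functional, and $I$ is real analytic.
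\end{proof}

\begin{Theorem}\label{middle}
Let $M$ be K\"ahler hyperbolic with $\pi_2(M)=0$, and let $r=\lfloor m/2\rfloor$. Then
\[\lambda_0\le\frac14\Big(1-\frac{r}{m(r+1)}\Big)\max_M(-S).\]
\end{Theorem}

\begin{proof}
Let $E$ have curvature form $-(1-r/m)\rho$. If the inequality failed, then by Proposition~\ref{gap} the operator $\Box_r$ of $E_t$ would be invertible for all $t$. This contradicts Proposition~\ref{flow}.
\end{proof}

For $S\ge-4m(m+1)$ the right-hand side is at most $m^2+m-(m+1)\frac r{r+1}$. This equals $m^2+\frac m{m+2}$ for even $m$ and $m^2+1$ for odd $m$, which proves Theorem~\ref{B}.

\subsection{The Hyperbolicity Constant}

We now take $E=K$, which corresponds to $s=1$ in \eqref{wb}. No assumption on $\pi_2(M)$ is needed. Let $\ell=\sup_X|\eta|$, so that $|\eta^{1,0}|=|\eta^{0,1}|\le\ell/\sqrt2$. The equation $d\eta=\Omega$ gives
\begin{equation}\label{deta}
\nabla_j\eta_{\bar k}-\nabla_{\bar k}\eta_j=i\delta_{jk}.
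\end{equation}

\begin{Lemma}\label{sections}
We have $h^0(K_t)>0$ for every $t>-1/2\ell^2$.
\end{Lemma}

\begin{proof}
Let $\alpha=\sum\alpha_{\bar j}\bar\theta^j$ be a compactly supported section of $\Sigma_1$ with $\|\alpha\|=1$. Contracting \eqref{deta} with $\alpha$ and integrating by parts, we get
\[1=2\im\int_X\sum_{j,k}(\nabla_j\eta_{\bar k})\langle\alpha_{\bar j},\alpha_{\bar k}\rangle
=2\im\int_X\Big(\sum_k\eta_{\bar k}\langle\db_t^*\alpha,\alpha_{\bar k}\rangle-\sum_{j,k}\eta_{\bar k}\langle\alpha_{\bar j},\nabla_{\bar j}\alpha_{\bar k}\rangle\Big).\]
Put $y=\langle\Box_1\alpha,\alpha\rangle$. Then $\|\db_t^*\alpha\|^2\le y$, and $\|\nabla''\alpha\|^2=y-t$ by \eqref{wb}. Therefore
\[1\le\sqrt2\,\ell\,\big(\sqrt y+\sqrt{y-t}\,\big).\]
Fix $t_0>-1/2\ell^2$. It follows that there is $c>0$ with $\Box_1(t)\ge c$ for all $t\ge t_0$.

Let $t,t'\ge t_0$, and let $\sigma$ be a holomorphic $L^2$-section of $K_t$ with $\|\sigma\|=1$. The form
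\[\beta=\db_{t'}\sigma=-i(t'-t)\,\eta^{0,1}\sigma\]
is square integrable and $\db_{t'}$-closed. Hence $u=\db_{t'}^*\,\Box_1(t')^{-1}\beta$ satisfies $\db_{t'}u=\beta$ and $\|u\|\le\ell\,|t-t'|/\sqrt c$. If $|t-t'|<\sqrt c/\ell$, then $\sigma-u$ is a nonzero holomorphic $L^2$-section of $K_{t'}$. Such sections exist for large $t$ by Lemma~\ref{large}, and we reach $t_0$ in finitely many steps.
\end{proof}

\begin{Theorem}\label{hyp}
Every compact K\"ahler hyperbolic manifold satisfies
\[-\bar S\ge4\lambda_0+\frac m{L^2}\qquad\text{and}\qquad\lambda_0\ge\frac{m^2}{4L^2}.\]
\end{Theorem}

\begin{proof}
By Lemma~\ref{sections} and Proposition~\ref{extr}, $2\lambda_0\le-\bar S/2+tm$ for all $t>-1/2\ell^2$. Thus $-\bar S\ge4\lambda_0+m/\ell^2$.

The second inequality is well known. For real $v\in C_c^\infty(X)$, the trace of \eqref{deta} gives
\[m\int_Xv^2=2\im\int_Xv^2\sum_j\nabla_j\eta_{\bar j}=-4\im\int_Xv\sum_j\eta_{\bar j}Z_jv\le2\ell\,\|v\|\,\|dv\|.\]
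Hence $\lambda_0\ge m^2/4\ell^2$. We conclude by letting $\ell\to L$.
\end{proof}

\subsection{The Limiting Manifolds}

In the limiting case, the sections given by Lemma~\ref{sections} converge to a solution of a first order equation. Its integrability condition is the Einstein equation.

\begin{Theorem}\label{limit}
Let $M$ be K\"ahler hyperbolic with $S\ge-4m(m+1)$. Then $L\ge\frac12$, with equality if and only if $X$ is isometric to $\CH^m$.
\end{Theorem}

\begin{proof}
The inequality follows from Theorem~\ref{hyp}. On $\CH^m$ a Busemann function $b$ satisfies $i\partial\db b=\Omega$. Thus $\eta=\frac i2(\db b-\partial b)$ is a primitive of length $\frac12$, and $L=\frac12$.

Conversely, suppose that $L=\frac12$. Choose primitives $\eta_k$ with $\ell_k=\sup|\eta_k|\to\frac12$, and numbers $t_k>-1/2\ell_k^2$ with $t_k\to-2$. By Lemma~\ref{sections}, there are sections $\sigma_k$ of $K$ with $\|\sigma_k\|=1$ which are holomorphic for the connection $\nabla=\nabla^K-it_k\eta_k$. By \eqref{bk2},
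\[\|\nabla\sigma_k\|^2=\int_X\Big(t_km-\frac S2\Big)|\sigma_k|^2\le t_km+2m(m+1)\longrightarrow2m^2.\]
We multiply the trace of \eqref{deta} by $|\sigma_k|^2$ and integrate by parts, which is allowed since $\eta_k$ is bounded and $X$ is complete. This gives
\[m=-2\re\,\langle\nabla\sigma_k,\,i\eta_k^{1,0}\sigma_k\rangle.\]
So the forms $e_k=\nabla\sigma_k+4mi\,\eta_k^{1,0}\sigma_k$ satisfy
\[\|e_k\|^2\le\|\nabla\sigma_k\|^2-4m^2+8m^2\ell_k^2,\]
and hence $\|e_k\|\to0$.

Let $U\subset X$ be a bounded connected domain with smooth boundary whose translates cover $X$. They do so with multiplicity at most some $N$. For each $k$ there is therefore $\gamma\in\Gamma$ with
\[\int_{\gamma U}|e_k|^2\le N\|e_k\|^2\int_{\gamma U}|\sigma_k|^2.\]
The last integral is positive, since $\sigma_k$ is holomorphic. We pull back $\sigma_k$, $\eta_k$ and $e_k$ by $\gamma$, and normalize $\sigma_k$ in $L^2(U)$. Then
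\[\nabla^K\sigma_k=i\big(t_k\eta_k-4m\,\eta_k^{1,0}\big)\sigma_k+e_k,\qquad e_k\to0\ \text{ in }L^2(U).\]
In particular $\sigma_k$ is bounded in $H^1(U)$. Along a subsequence, $\sigma_k\to\sigma\ne0$ strongly in $L^2(U)$ and $\eta_k\to\eta$ weak-$*$ in $L^\infty(U)$. In the limit, $d\eta=\Omega$ as distributions, and
\begin{equation}\label{limeq}
\nabla^K\sigma=\beta\,\sigma,\qquad\beta=-i\big(2\eta+4m\,\eta^{1,0}\big)\in L^\infty(U).
\end{equation}

Since $|\nabla^K\sigma|\le C|\sigma|$, repeated use of the Sobolev embedding shows that $\sigma$ is locally Lipschitz. By Gronwall's inequality it has no zeros on the connected set $U$. Thus \eqref{limeq} implies that the curvature $R^K=i\rho$ equals $d\beta$ as a distribution. As $\im\beta=-2(m+1)\eta$, we obtain
\[\rho=-2(m+1)\,\Omega\]
on $U$, hence on all of $M$. Moreover $\lambda_0\ge m^2/4L^2=m^2$ by Theorem~\ref{hyp}. Theorem~\ref{munt} now shows that $X$ is isometric to $\CH^m$.
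\end{proof}

Theorems~\ref{hyp} and~\ref{limit} together prove Theorem~\ref{C}.

\end{document}
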